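\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dq}{\dot{\mathbf{q}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{Universal Energy Bounds and Global Backbone Curves for Forced-Damped Nonlinear Mechanical Systems}
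\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigorous results on the forced response of multi-degree-of-freedom mechanical systems typically require small amplitudes, a known conservative orbit, or sign conditions on the restoring force. Here we prove, for every polynomial or semialgebraic potential, that a force of size $\eps$ acting against damping $\delta$ raises the energy by at most a constant times $\eps^2/\delta^2+\eps r$, where $r$ is the diameter of the motion. The constant does not depend on the duration of the motion or on the coefficients of the potential. This yields criteria of optimal order that exclude escape from a potential well and guarantee a periodic response inside it. Confining potentials have a periodic response to every zero-mean periodic force. Under weak damping, the backbone curve of each mode continues up to a fixed fraction of the resonant escape load of a linear well of the same depth, and it limits on a branch of conservative periodic orbits.
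\end{abstract}

\section{Introduction}

An engineer who shakes a damped structure needs to know how much energy it can absorb, whether it has a periodic response, and where its resonance peaks lie. For a linear structure these questions have simple answers. A force of amplitude $\eps$, acting against a damping rate $\delta$, produces a unique periodic response whose energy at resonance is of order $\eps^2/\delta^2$.

For nonlinear structures, the spectral submanifolds of Haller and Ponsioen~\cite{HP} give answers near an equilibrium. Breunung and Haller~\cite{BH18} use them to derive explicit response curves and backbone curves, and they find a $90$-degree phase lag along the latter. Their results hold for small responses and for forcing below an unspecified, system-dependent threshold. They also point out that no general justification is available for the common use of conservative periodic orbits as backbone curves. De la Llave and Kogelbauer~\cite{LK} establish the conservative limit of spectral submanifolds, but only locally and without forcing.

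Cenedese and Haller~\cite{CH} reach large amplitudes with a Melnikov analysis, which also supports the phase quadrature criterion used in experiments (cf.\ Peeters et al.~\cite{PKG}). This analysis, however, starts from a given nondegenerate family of conservative periodic orbits, and it gives no information on motions away from that family. Conservative families can be continued globally (cf.\ Alexander and Yorke~\cite{AY}), but that theory does not address forcing.

Without a small parameter, even the existence of a periodic response is unclear. Building on Rouche and Mawhin~\cite{RM}, Breunung and Haller~\cite{BH19} prove existence when each component of the restoring force satisfies a sign condition for large values of the corresponding coordinate. Simple polynomial couplings violate this condition, and the result does not place the response in a given potential well. Kogelbauer~\cite{Ko} estimates periodic orbits under hardening or softening inequalities on the potential. The method of guiding functions (cf.\ Krasnosel'skii~\cite{Kr}) is more flexible, but such a function has to be found for each system separately. Some restriction is unavoidable, because a damped pendulum under zero-mean forcing may have no periodic response (cf.\ Ortega et al.~\cite{OST}).

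A related problem is escape from a potential well, which underlies capsize, snap-through and pull-in. Thompson~\cite{Th} and Gendelman and Karmi~\cite{GK} study escape thresholds for specific wells with one degree of freedom. For a general system, the energy balance only bounds the energy gain by $\eps$ times the \emph{length} of the trajectory, and this length grows with time.

In summary, the available results are either perturbative or tied to the shape of the potential. We show here that the linear scaling $\eps^2/\delta^2$ is an upper bound for all polynomial and semialgebraic potentials, with a constant independent of their coefficients. First, we replace the length of the trajectory in the energy balance by its \emph{diameter}, at the cost of such a constant and a term of order $\eps^2/\delta^2$. Second, we confine the energies of all steady states, including isolated and chaotic ones, to a bounded number of short intervals. Third, we deduce the existence of periodic responses and of backbone curves at finite amplitudes, and we identify the conservative limit of these curves.

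Our results rest on a slowly varying vector field that points uphill near a prescribed level of the potential (section~\ref{sec:energy}). We construct it by selecting points as semialgebraic functions of the level and differentiating them. For a single point, this idea goes back to the quantitative Sard theorem of Yomdin~\cite{Yo} and the gradient inequality of Kurdyka~\cite{Ku}. We apply it to $2^N$ points at once, where $N$ is the number of degrees of freedom, and then invoke a theorem of Fefferman and Shvartsman~\cite{FS}. Vector fields adapted to the algebraic structure of a potential were used by Palamodov~\cite{Pa} to prove the instability of equilibria, and Lipschitz selections appear in recent work~\cite{LD} on that problem. We then obtain periodic responses and backbone curves by degree theory (section~\ref{sec:global}) and test the sharpness of our results on examples (section~\ref{sec:examples}).

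\section{Set-up}

We study an $N$-degree-of-freedom system in mass-normalized coordinates,
\begin{equation}
\ddot\q+\bd(\q,\dq)+\nabla V(\q)=\f(t),\qquad \q\in Q\subset\R^N,\qquad |\f(t)|\le\eps .
\label{eq:sys}
\end{equation}
Here $Q$ is open, the potential $V$ is of class $C^2$ and the force $\f$ is continuous. The damping force $\bd$ is locally Lipschitz and satisfies
\begin{equation}
\bd\cdot\dq\ge\delta|\dq|^2,\qquad |\bd|\le\mu\delta|\dq|,\qquad \delta>0,\quad \mu\ge1 .
\label{eq:damp}
\end{equation}
Neither $\eps>0$ nor $\delta$ needs to be small. We call the damping \emph{linear} if $\bd=\delta\bC\dq$ with a constant matrix $\bC$, which may have a gyroscopic part. With the velocity scale $u=\eps/\delta$, the energy $H=\frac12|\dq|^2+V(\q)$ obeys
\begin{equation}
\dot H\le\delta|\dq|\,(u-|\dq|)\le\tfrac12\delta\,(u^2-|\dq|^2).
\label{eq:balance}
\end{equation}
A \emph{periodic response} to a $T$-periodic force is a $T$-periodic solution of~\eqref{eq:sys}. We write $\av{\cdot}$ for the average over a period and $\x=(\q,\dq)$ for the state.

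\begin{definition}
A set is \emph{semialgebraic of complexity at most $D$} if it is a Boolean combination of sign conditions on at most $D$ polynomials of degree at most $D$. The complexity of a function is that of its graph.
\end{definition}

From now on, $V$ is semialgebraic of complexity at most $D$. This covers all polynomials of degree at most $D$, whatever their coefficients. It also covers rational electrostatic potentials and the square roots in geometrically exact springs. Affine changes of variables, such as mass normalization, do not alter the complexity. We do not assume that $V$ is convex or bounded below.

\begin{definition}
A \emph{well of depth $h>0$} is a connected component $U$ of $\{V<h\}$ whose closure is a compact subset of $Q$, and in which all critical points of $V$ satisfy $V\le0$.
\end{definition}

After adding a constant to $V$, the depth is thus the height of the rim above the highest equilibrium in the well. If there is only one such equilibrium, then the gradient flow contracts the well, and its Euler characteristic is $\chi(U)=1$.

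We will use the following finiteness principle.

\begin{theorem}\label{thm:FS}
For each $N$ there is a constant $\gamma\ge1$ with the following property. Let $F$ assign a nonempty compact convex subset of $\R^N$ to each point of a metric space. If the restriction of $F$ to every set of at most $2^N$ points has a selection with Lipschitz constant at most $\lambda$, then $F$ has a selection with Lipschitz constant at most $\gamma\lambda$.
\end{theorem}

\begin{proof}
This is Theorem 1.1 of Fefferman and Shvartsman~\cite{FS}. A selection is a map $\X$ with $\X(\q)\in F(\q)$ at every point $\q$.
\end{proof}

\section{Energy bounds for the forced system}\label{sec:energy}

\subsection{Virial fields}

Damping acts on the velocity only. To control the potential energy as well, the classic virial argument differentiates $\dq\cdot\q$, which helps only if $V$ increases along rays. We instead differentiate $\dq\cdot\X(\q)$ for a vector field satisfying
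\begin{equation}
|\X|\le a,\qquad |\X(\q)-\X(\q')|\le b\,|\q-\q'|,\qquad \X\cdot\nabla V\ge1-b\,|V-E| .
\label{eq:virial}
\end{equation}
We call $\X$ a \emph{virial field for the level $E$}. It has to follow every curved valley and narrow neck of the potential while varying slowly. Nevertheless, it exists for all levels outside a small set.

\begin{lemma}\label{lem:virial}
There is a constant $\Gamma_0=\Gamma_0(N,D)$ such that the following hold for every $b>0$.
\begin{enumerate}[(i)]
\item For every $a>0$ and every closed ball $B$ of radius $r$, there is a union $\Sigma$ of at most $\Gamma_0$ closed intervals, of total length at most $\Gamma_0(1/b+r/a)$, such that each level $E\notin\Sigma$ has a virial field on $Q\cap B$.
\item There is a union $\Sigma$ of at most $\Gamma_0$ closed intervals, of total length at most $\Gamma_0/b$, such that each level $E\notin\Sigma$ has a virial field on $Q\cap B$ for every ball $B$, with some $a$ depending on $E$ and $B$.
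\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:FS}, a level without a virial field is obstructed by $2^N$ points. We choose these points as semialgebraic functions of $E$. Outside a set of small measure, their derivatives with respect to $E$ solve the very problem that they were chosen to obstruct. The full argument is in Appendices~\ref{app:one} and~\ref{app:virial}.
\end{proof}

Throughout the paper, we let $\Gamma=\Gamma(N,D)=12\Gamma_0+1$.

\subsection{General forcing}

Our main result requires nothing of the force beyond its size.

\begin{theorem}\label{thm:main}
The following statements hold for system~\eqref{eq:sys}.
\begin{enumerate}[(i)]
\item \textit{Energy gain}: Every solution on a time interval $[t_1,t_2]$ satisfies
\begin{equation}
H(t_2)-H(t_1)\le\Gamma\left(\frac{\eps^2}{\delta^2}+\mu\,\eps\,\diam\q([t_1,t_2])\right).
\label{eq:main}
\end{equation}
\item \textit{Steady states}: Let $B$ be a closed ball of radius $r$. There is a union $\Sigma$ of at most $\Gamma$ closed intervals, of total length at most $\Gamma(\eps^2/\delta^2+\mu\eps r)$, which contains every finite limit point of $H(t)$ as $t\to\infty$ for every solution that stays in $B$. The set $\Sigma$ depends only on $V$, $B$, $\eps$, $\delta$ and $\mu$.
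\end{enumerate}
\end{theorem}

\begin{proof}
For a suitable virial field, the function $H+2\delta u^2\,\dq\cdot\X(\q)$ can cross the level $E$ only downwards. We derive both statements from this fact in Appendix~\ref{app:energy}.
\end{proof}

\begin{remark}
The first term in~\eqref{eq:main} is the energy scale of a linear resonance, and the second is the work of a static load. Neither can be omitted (cf.\ section~\ref{sec:sharp}). Internal resonances, multiple wells and chaos can therefore increase the absorbed energy only by a factor fixed by $N$ and $D$.
\end{remark}

\begin{corollary}\label{cor:escape}
For every force with $|\f|\le\eps$, we have the following.
\begin{enumerate}[(i)]
\item A motion starting in a well $U$ of depth $h$ never leaves it if
$H(0)+\Gamma(\eps^2/\delta^2+\mu\eps\diam U)<h$.
\item If $Q=\R^N$ and $V\ge\frac12\omega^2|\q|^2$ with $\omega>0$, then
$H(t)\le2H(0)+2\Gamma\eps^2/\delta^2+8\Gamma^2\mu^2\eps^2/\omega^2$ for all $t\ge0$.
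\end{enumerate}
\end{corollary}

\begin{proof}
At a first exit from $U$ we would have $H\ge h$, contradicting~\eqref{eq:main}. For (ii), let $H^*$ be the maximum of $H$ on $[0,t]$. The diameter of the motion is at most $2\sqrt{2H^*}/\omega$, so~\eqref{eq:main} gives $H^*\le H(0)+\Gamma u^2+\frac12H^*+4\Gamma^2\mu^2\eps^2/\omega^2$. In both cases the state remains in a compact set, so the solution exists for all $t\ge0$.
\end{proof}

\subsection{Periodic forcing}

For periodic responses, the size of the domain drops out. The mean of a periodic force can be absorbed into $V$, so we take it to be zero.

\begin{theorem}\label{thm:periodic}
For every $\theta>0$ there is a union $\Sigma_\theta$ of at most $\Gamma$ closed intervals, of total length at most $\Gamma\theta$ and depending only on $V$ and $\theta$, with the following property. If the damping is linear, $\f$ is $T$-periodic with zero mean, and
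\begin{equation}
\frac{\eps^2}{\delta^2}\,(1+\mu\delta T)\le\theta,
\label{eq:theta}
\end{equation}
then every periodic response satisfies $H(t)\in\Sigma_\theta$ for all $t$.
\end{theorem}

\begin{proof}
We average the derivative of $\dq\cdot\X(\q)$ over a period, with $\X$ taken from Lemma~\ref{lem:virial}(ii). The computation is given in Appendix~\ref{app:periodic}.
\end{proof}

\begin{remark}\label{rmk:connected}
The energies along a connected family of responses form an interval. Hence the energy varies by at most $\Gamma\theta$ along any response curve or isola on which~\eqref{eq:theta} holds. In particular, any continuation that starts at an equilibrium and respects~\eqref{eq:theta} stays within $\Gamma\theta$ of the equilibrium energy.
\end{remark}

\begin{remark}\label{rmk:local}
Linear degrees of freedom need not be counted. Suppose that $V(\q)=V_1(\Pi\q)+V_2(\w)$ with $\w=\q-\Pi\q$, where $\Pi$ is a projection of rank $n$, $V_1$ has complexity at most $D$, and $V_2$ is convex with $V_2\ge V_2(0)=0$. Static condensation gives this form for a stable linear structure with $n$ local nonlinear springs. If $\X_1$ is a virial field for $V_1$, then $\X=\X_1(\Pi\q)+b\w$ has Lipschitz constant at most $(1+2\|\Pi\|)b$, and
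\[
\X\cdot\nabla V\ge1-b|V_1-E|+bV_2\ge1-b|V-E| .
\]
Theorem~\ref{thm:periodic} and its consequences then hold with the constant $(1+2\|\Pi\|)\,\Gamma(n,D)$.
\end{remark}

\section{Global results on periodic responses and backbone curves}\label{sec:global}

A sufficiently deep well contains an energy level that no periodic response can touch. Branches of responses are trapped below this level, which allows us to count them by degree theory.

\subsection{Existence of the periodic response}

\begin{theorem}\label{thm:exist}
Let $U$ be a well of depth $h$ with $\chi(U)\ne0$. Let $\f(t)=\f_0(t/T)$, where $\f_0$ has period one and $0<T_1\le T\le T_2$. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $\Gamma(\eps^2/\delta^2+\mu\eps\diam U)<h$;
\item the damping is linear, $\f_0$ has zero mean, and $\Gamma(\eps^2/\delta^2)(1+\mu\delta T_2)<h$.
\end{enumerate}
Then system~\eqref{eq:sys} has a periodic response in $U$ for every $T\in[T_1,T_2]$. Moreover, a single connected set of such responses covers the whole interval $[T_1,T_2]$.
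\end{theorem}

\begin{proof}
Below the untouched level, the fixed point index of the period map equals $\chi(U)$. We verify this in Appendix~\ref{app:exist}.
\end{proof}

\begin{corollary}\label{cor:confining}
Let $Q=\R^N$, let the damping be linear, and let $\f$ be periodic with mean $\bar\f$. If $V(\q)-\bar\f\cdot\q$ tends to $+\infty$, or tends to $-\infty$, as $|\q|\to\infty$, then the periodic responses form a nonempty bounded set. No restriction is placed on the amplitude or the period of the force.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:periodic} bounds all periodic responses, and their total index is $\pm1$ (cf.\ Appendix~\ref{app:exist}).
\end{proof}

\begin{remark}
For confining semialgebraic potentials, Corollary~\ref{cor:confining} removes the sign condition of~\cite{BH19}. That condition already fails for $V=q_1^2+(q_2-q_1^2)^2$, since $q_2\,\partial V/\partial q_2$ takes both signs for every $q_2>0$.
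\end{remark}

\subsection{Backbone curves and their conservative limit}

We now specialize to linear damping and harmonic forcing along a fixed unit vector $\f$,
\begin{equation}
\ddot\q+\delta\bC\dq+\nabla V(\q)=\eps\,\f\cos\Omega t,\qquad \eps=\delta u,
\label{eq:harm}
\end{equation}
with $\bC$ independent of $\delta$. To the order computed in~\cite{BH18}, amplitude maxima coincide with a phase lag of $90$ degrees. We use the phase lag as the definition, because it is the quantity tracked in force appropriation experiments.

\begin{definition}
A periodic response of~\eqref{eq:harm} is \emph{in quadrature} if $\av{\f\cdot\q\cos\Omega t}=0$. A \emph{backbone curve} is a compact connected set of triples $(\x(0),\Omega,u)$, each of which defines a response in quadrature.
\end{definition}

For $u>0$, the first harmonic of the driven coordinate $\f\cdot\q$ then lags the force by exactly $90$ degrees (cf.\ eq.~\eqref{eq:power}). We make three assumptions.
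\begin{enumerate}[(B1)]
\item $V$ is of class $C^3$, and $U$ is a well of depth $h$ whose only equilibrium is $\q=0$, with $V(0)=0$.
\item The stiffness matrix $\bK=\nabla^2V(0)$ has eigenvalues $0<\omega_1^2<\dots<\omega_N^2$, and the modal components $f_j$ of $\f$ are nonzero.
\item No $\omega_j$ is an integer multiple of an antiresonance frequency.
\end{enumerate}
The antiresonance frequencies are the positive zeros of $\alpha_0(\Omega)=\sum_jf_j^2/(\omega_j^2-\Omega^2)$. Since $\alpha_0'>0$ between the poles, there is exactly one such zero $\nu_j$ in each interval $(\omega_j,\omega_{j+1})$, and there are no others.

\begin{theorem}\label{thm:backbone}
Assume (B1)--(B3) and fix $0<u_*<\sqrt{h/(2\Gamma)}$. For all sufficiently small $\delta>0$, each mode $j=1,\dots,N$ has a backbone curve $\mathcal B_j(\delta)$ with the following properties.
\begin{enumerate}[(i)]
\item \textit{Global extent}: $\mathcal B_j(\delta)$ contains a point $(0,\omega_j(\delta),0)$, where $\omega_j(\delta)\to\omega_j$ as $\delta\to0$. It contains a response for every $u\in[0,u_*]$.
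\item \textit{Uniform bounds}: Its responses lie in $U$ and satisfy $H\le2\Gamma u_*^2$. Their frequencies lie in a compact subset of $(0,\infty)$ independent of $\delta$.
\item \textit{Conservative limit}: Every sequence $\delta\to0$ has a subsequence along which $\mathcal B_j(\delta)$ converges in the Hausdorff metric. Any such limit is a connected set of $2\pi/\Omega$-periodic solutions of $\ddot\q+\nabla V(\q)=0$, which contains $(0,\omega_j,0)$ and covers $0\le u\le u_*$. If the ratios of distinct natural frequencies are irrational, then its only constant solutions are points of the form $(0,\omega_m,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:periodic} keeps the branches inside the well. At $u=0$, all $N$ resonances carry the same index, and the antiresonances lie on separate branches. A branch issuing from a resonance must therefore reach $u_*$. We carry out this argument in Appendix~\ref{app:backbone}.
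\end{proof}

\begin{remark}
No conservative orbit has to be known or nondegenerate, and the branches may pass through folds and modal interactions. Only the last sentence of (iii) excludes internal resonances at the equilibrium. If $V$ is confining and has a single equilibrium, then $u_*$ is arbitrary. We do not claim that the sets $\mathcal B_j(\delta)$ are smooth or mutually disjoint. The admissible range of $\delta$ depends on the system and on $u_*$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Linear oscillator and quartic chain}\label{sec:sharp}

The oscillator $\ddot q+\delta\dot q+\omega^2q=\eps\cos\omega t$, started from rest, approaches the energy $u^2/2$ and stays in $|q|\le2u/\omega$. Letting $\omega\to\infty$ shows that the first term in~\eqref{eq:main} is needed. Its only periodic response leaves the well $\{V<h\}$ once $u^2\ge2h$. The thresholds for $\eps/\delta$ in Corollary~\ref{cor:escape}(i) and Theorems~\ref{thm:exist} and~\ref{thm:backbone} thus have the optimal order $\sqrt h$. The potential $V=\eps q/2$ under the constant force $\eps$ shows that the second term in~\eqref{eq:main} is needed as well.

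To see how $\Gamma$ must depend on $N$, we identify $\R^{2n}$ with $\mathbb C^n$ and consider the quartic potential
\[
V=2^{n-2}\eps\,\mathrm{Re}\,z_1+\Lambda\Big[(|z_1|^2-1)^2+\sum_{k=1}^{n-1}|z_{k+1}-z_k^2|^2\Big].
\]
The bracket vanishes on the curve $z_k=\exp(2^{k-1}i\phi)$, whose speed is at least $2^{n-1}$ and whose diameter is at most $2\sqrt n$. Along this curve, the tangential part of $\nabla V$ is at most $\eps/2$. The Hessian of the bracket is invertible on the normal spaces, so a normal displacement of order $1/\Lambda$ cancels the normal part of $\nabla V$ up to $\mathcal O(1/\Lambda)$. For large $\Lambda$, a force of size at most $\eps$ can therefore move the system slowly along the displaced curve. From $\phi=\pi$ to $\phi=2\pi$, the potential rises by $2^{n-1}\eps+\mathcal O(1/\Lambda)$. Taking $\bd=\delta\dq$ with $\delta$ large, we obtain
\begin{equation}
\Gamma(2n,4)\ge2^{n-2}/\sqrt n .
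\label{eq:lower}
\end{equation}

\subsection{Pendulum with a weak spring}

Ortega et al.~\cite{OST} prove that for given $\delta,T>0$, there is a continuous $T$-periodic force $f$ of zero mean for which $\ddot q+\delta\dot q+\sin q=f(t)$ has no $T$-periodic solution. We apply this force to the analytic confining potential $V=-\cos q+\sigma\sqrt{1+q^2}$. Suppose that periodic responses existed for a sequence $\sigma\to0^+$. By~\eqref{eq:balance} and the boundedness of $V'$, their velocities and accelerations would be uniformly bounded. After shifts by multiples of $2\pi$, a subsequence would converge to a periodic response of the pendulum, which is impossible. Corollary~\ref{cor:confining} is therefore false for general analytic potentials.

\subsection{Shaw--Pierre example}

The first example of~\cite{BH18} has the potential $V=q_1^2-q_1q_2+q_2^2+\frac14\kappa q_1^4$ and the natural frequencies $1$ and $\sqrt3$. For forcing on the first mass, the antiresonance frequency is $\sqrt2$, so all the frequency conditions of Theorem~\ref{thm:backbone} hold. For $\kappa>0$, both backbone curves extend to any prescribed $u_*$ once the damping is small enough. For $\kappa<0$, the origin lies in a well of depth $h=9/(16|\kappa|)$, and they extend to any $u_*<3/\sqrt{32\Gamma|\kappa|}$. In both cases, their limits consist of nonconstant conservative periodic orbits for all $u>0$.

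\section{Conclusion}

We have shown that a damped system with a semialgebraic potential absorbs no more energy than a linear resonance and a static load would supply, up to a factor independent of the coefficients of the potential. This bound excludes escape, guarantees periodic responses and continues backbone curves over a forcing range of optimal order. It also links the backbone curves of weakly damped systems to conservative periodic orbits at finite amplitudes.

We have not computed $\Gamma$. By~\eqref{eq:lower}, it grows at least exponentially with $N$ in the worst case, although Remark~\ref{rmk:local} reduces it for structures with few nonlinear elements. We have also assumed that every degree of freedom is damped, and we have not addressed the stability of the responses. Finally, we do not know whether the diameter in~\eqref{eq:main} can be replaced by $uT$ for transient motions under linear damping and zero-mean periodic forcing, as Theorem~\ref{thm:periodic} suggests.

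\appendix
\renewcommand{\thesubsection}{\thesection\arabic{subsection}}
\section{Derivations}

\subsection{Semialgebraic functions of one variable}\label{app:one}

In Appendices~\ref{app:one} and~\ref{app:virial}, \emph{bounded} means bounded in terms of $N$ and $D$ only, and $c$ denotes such a bound. We use three standard facts (cf.\ Bochnak et al.~\cite{BCR} and van den Dries~\cite{vdD}).
\begin{enumerate}[(S1)]
\item A set defined by a first-order formula of bounded length, from sets of bounded complexity and arbitrary real parameters, has bounded complexity.
\item If $S\subset\R\times\R^k$ has bounded complexity and $k$ is bounded, then $S$ contains the graph of a function of bounded complexity defined on the projection of $S$ to $\R$.
\item A subset of $\R$ of bounded complexity is a union of boundedly many points and open intervals. A function of bounded complexity on such a set is $C^1$ outside boundedly many points.
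\end{enumerate}
These are the Tarski--Seidenberg theorem, semialgebraic choice and $C^1$ cell decomposition. The bounds are uniform because the sets of a given complexity form finitely many semialgebraic families, parameterized by their coefficients.

\begin{lemma}\label{lem:one}
Let $g$ be a real function of bounded complexity on a subset of $\R$, and let $a,b>0$. Then
\[
\meas\{|g'|>b|g|\}\le c/b .
\]
If $g$ takes its values in an interval of length $2r$, then also $\meas\{|g'|>a\}\le cr/a$.
\end{lemma}

\begin{proof}
Up to finitely many points, $\{|g'|>a\}$ consists of boundedly many intervals on which $g$ is $C^1$ and monotone. Each has length at most $2r/a$, which proves the second claim.

For the first claim, we rescale the variable $E$ so that $b=1$. The graph of $g$ has no interior, so the product of its nonzero defining polynomials vanishes on it. This gives a nontrivial relation
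\[
\sum_{k=0}^np_k(E)\,g(E)^k=0,\qquad \deg p_k\le n,
\]
with a bounded $n\ge2$. We discard the indices for which $p_k\equiv0$. We then remove from $\R$ all points within distance $4n$ of the real part of a complex root of some $p_k$. The removed set has bounded measure, and outside it $p_k\ne0$ and $|p_k'/p_k|\le1/4$.

Up to finitely many points, the rest of $\{|g'|>|g|\}$ consists of boundedly many intervals $J$ on which $g$ is $C^1$ and nonzero. On such an interval, the functions
\[
\varphi_{kl}=\log|p_kg^k|-\log|p_lg^l|,\qquad k\ne l,
\]
satisfy $|\varphi_{kl}'|\ge|g'/g|-1/2\ge1/2$ and are therefore monotone. The terms $p_kg^k$ sum to zero, so at each point the largest modulus among them is at most $n$ times the second largest. Hence $J$ is covered by the sets $\{|\varphi_{kl}|\le\log n\}$. There are at most $(n+1)^2$ of these, each of length at most $4\log n$.
\end{proof}

\subsection{Construction of the virial fields}\label{app:virial}

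We prove Lemma~\ref{lem:virial}. Let $m=2^N$, and let $\gamma$ be the constant of Theorem~\ref{thm:FS}. We say that points $\q_1,\dots,\q_m\in Q\cap B$, not necessarily distinct, \emph{obstruct} the level $E$ if no vectors $\xi_1,\dots,\xi_m\in\R^N$ satisfy
\begin{equation}
|\xi_i|\le a,\qquad |\xi_i-\xi_j|\le\frac b\gamma|\q_i-\q_j|,\qquad \xi_i\cdot\nabla V(\q_i)\ge1-b|V(\q_i)-E|
\label{eq:finite}
\end{equation}
for all $i,j$. Let $A$ be the set of obstructed levels. For $E\notin A$, the compact convex sets
\[
F(\q)=\{\xi:\ |\xi|\le a,\ \ \xi\cdot\nabla V(\q)\ge1-b|V(\q)-E|\},\qquad\q\in Q\cap B,
\]
are nonempty and satisfy the hypothesis of Theorem~\ref{thm:FS} with $\lambda=b/\gamma$. The resulting selection is a virial field.

It remains to measure $A$. By (S1), the set of obstructions $(E,\q_1,\dots,\q_m)$ has bounded complexity, and so has $A$. By (S2), there are functions $\q_i(E)$ of bounded complexity that obstruct $E$ for every $E\in A$. By (S3), they are differentiable at all but finitely many points of $A$. At such a point we test~\eqref{eq:finite} with $\xi_i=\q_i'(E)$. Setting $g_i(E)=V(\q_i(E))-E$, we find from the chain rule that
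\[
\xi_i\cdot\nabla V(\q_i)=1+g_i'(E).
\]
Since~\eqref{eq:finite} must fail, one of the inequalities
\[
|q_{ik}'|>\frac a{\sqrt N},\qquad |(q_{ik}-q_{jk})'|>\frac b\gamma|q_{ik}-q_{jk}|,\qquad |g_i'|>b|g_i|
\]
holds at $E$ for some $i,j,k$, where $q_{ik}$ is the $k$-th coordinate of $\q_i$. Each function appearing here has bounded complexity, and $q_{ik}$ takes its values in an interval of length $2r$. Lemma~\ref{lem:one} thus gives $\meas A\le c(1/b+r/a)$. Statement (i) follows with $\Sigma=\overline A$.

For (ii), we center $B$ at the origin and write $A=A(r,a)$. The sets $\bigcap_{a>0}A(r,a)$ have measure at most $c/b$, and they increase with $r$. Their union $A_\infty$ therefore has measure at most $c/b$. It has bounded complexity by (S1). If $E\notin A_\infty$, then for every $r$ there is an $a$ with $E\notin A(r,a)$. Statement (ii) follows with $\Sigma=\overline{A_\infty}$.

\subsection{Energy gain and steady states}\label{app:energy}

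We prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:virial}(i) with
\[
a=\frac1{12\mu\eps},\qquad b=\frac1{12u^2},\qquad\text{so that}\qquad\meas\Sigma\le12\Gamma_0(u^2+\mu\eps r).
\]
Fix $E\notin\Sigma$ and a virial field $\X$ for this level. Along a solution in $B$, let
\[
W=H+2\delta u^2\,\dq\cdot\X(\q),\qquad s=|\dq|/u .
\]
The bound on $|\X|$ gives
\begin{equation}
|W-H|\le u^2s/6 .
\label{eq:WH}
\end{equation}
The function $\X(\q(t))$ is locally Lipschitz in $t$, and its derivative has norm at most $b|\dq|$ almost everywhere. By~\eqref{eq:sys}--\eqref{eq:virial},
\[
\dot W\le\tfrac12\delta u^2(1-s^2)+2\delta u^2\Big[b|\dq|^2+a(\eps+\mu\delta|\dq|)-1+b|V-E|\Big].
\]
In the strip $|W-E|<u^2$ we have $|V-E|\le u^2(1+s/6+s^2/2)$. Hence, almost everywhere in this strip,
\begin{equation}
\frac{\dot W}{\delta u^2}\le\frac{1-s^2}2+2\left[\frac{s^2}{12}+\frac{1+s}{12}-1+\frac{1+s/6+s^2/2}{12}\right]=-\frac76+\frac{7s}{36}-\frac{s^2}4\le-1 .
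\label{eq:barrier}
\end{equation}
Thus $W$ cannot cross any level of the strip upwards. Once in the strip, it leaves through the bottom within time $2/\delta$ and never returns.

For statement (i), let $B$ be centered at $\q(t_1)$ with radius $r=\diam\q([t_1,t_2])$. Choose $\tau_1\le\tau_2$ in $[t_1,t_2]$ to maximize $H(\tau_2)-H(\tau_1)$. We may assume that the maximum is positive. Maximality then implies $\dot H\ge0$ at both times, and so $s\le1$ there by~\eqref{eq:balance}. If the maximum exceeded $\meas\Sigma+u^2/3$, we could pick $E\notin\Sigma$ with
\[
H(\tau_1)+u^2/6<E<H(\tau_2)-u^2/6 .
\]
Then~\eqref{eq:WH} would give $W(\tau_1)<E<W(\tau_2)$, contradicting~\eqref{eq:barrier}. This proves~\eqref{eq:main}.

For statement (ii), suppose that $H(t_n)\to E$ and $s(t_n)\le2$ for some sequence $t_n\to\infty$. Then $E\in\Sigma$, because otherwise~\eqref{eq:WH} would place $W$ in the strip at arbitrarily late times. If $H(t)$ converges to a finite limit, then $\dot H(t_n)\to0$ along some sequence, and~\eqref{eq:balance} gives $s(t_n)\le2$ for large $n$. If instead $\liminf H<\limsup H$, then each intermediate level is reached with $\dot H\ge0$, and hence with $s\le1$, at arbitrarily late times. Since $\Sigma$ is closed, it contains all finite limit points in both cases.

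\subsection{Energies of periodic responses}\label{app:periodic}

We prove Theorem~\ref{thm:periodic}. Let $\Sigma_\theta$ be the set of Lemma~\ref{lem:virial}(ii) for $b=1/(2\theta)$. Suppose that a periodic response attains an energy $E\notin\Sigma_\theta$. Averaging~\eqref{eq:balance} gives $\av{|\dq|^2}\le u^2$, so the closed orbit has diameter at most $uT/2$. Inequality~\eqref{eq:balance} also gives $\dot H\le\delta u^2/4$. By periodicity,
\begin{equation}
\max H-\min H\le\tfrac14\delta u^2T,\qquad\av{|V-E|}\le\tfrac12u^2+\tfrac14\delta u^2T .
\label{eq:osc}
\end{equation}
Let $\X$ be a virial field for $E$ on a ball containing the orbit, and let $\X_0=\X(\q(0))$. Both $\f-\delta\bC\dq$ and the derivative of $\dq\cdot\X$ have zero mean. Therefore
\[
\av{\X\cdot\nabla V}=\av{\dq\cdot\dot\X}+\av{(\f-\delta\bC\dq)\cdot(\X-\X_0)}\le bu^2+2\mu\delta u\cdot\tfrac12buT\le b\theta .
\]
On the other hand,~\eqref{eq:virial} and~\eqref{eq:osc} give $\av{\X\cdot\nabla V}\ge1-b\theta/2$. Since $b\theta=1/2$, these two inequalities contradict each other.

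\subsection{Index of the period map}\label{app:exist}

We use the fixed point index and the Leray--Schauder continuation principle (cf.\ Granas and Dugundji~\cite{GD}). The homotopy to the unforced system is classic (cf.\ Capietto et al.~\cite{CMZ}).

Let $\mathcal U\subset Q\times\R^N$ be open. Let $P$ be the time-$T$ map for the force $\lambda\f_0(t/T)$, defined on the initial states whose solutions stay in $\mathcal U$ during $[0,T]$. Suppose that all periodic responses in $\mathcal U$, for $\lambda\in[0,1]$ and $T\in[T_1,T_2]$, lie in one compact subset of $\mathcal U$. The fixed point index of $P$ is then defined and independent of $(\lambda,T)$.

For $\lambda=0$ and any $T>0$, the fixed points are the equilibria, by~\eqref{eq:balance}. We may therefore let $T\to0$. In this limit, $(\x-P(\x))/T$ converges locally uniformly to $(-\dq,\nabla V+\bd)$. Scaling $\bd$ to zero does not change the zeros of this map, and $(-\dq,\nabla V)$ differs from $(\nabla V,\dq)$ by a rotation. Hence
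\begin{equation}
\operatorname{ind}P=\deg\big(\nabla V,\{\q:(\q,0)\in\mathcal U\}\big).
\label{eq:index}
\end{equation}
If this degree is nonzero, then for $\lambda=1$ a connected set of fixed points covers $[T_1,T_2]$.

To prove Theorem~\ref{thm:exist}, we take the set $\Sigma$ from Theorem~\ref{thm:main}(ii) in case (a), using a ball of radius $\diam U$ that contains $U$. In case (b), we take it from Theorem~\ref{thm:periodic} with $\theta=u^2(1+\mu\delta T_2)$. In either case, $\Sigma$ contains the energies of all periodic responses in $U$ for all $(\lambda,T)$, and its measure is less than $h$. We pick $E\in(0,h)\setminus\Sigma$ and let
\begin{equation}
\mathcal U=\{\x:\ \q\in U,\ H(\x)<E\},\qquad U_E=\{\q\in U:\ V(\q)\le E\}.
\label{eq:UE}
\end{equation}
Since $\Sigma$ is closed, the responses in $\mathcal U$ satisfy $H\le E'$ for some $E'<E$, which gives the required compactness. The set $U_E$ is a compact manifold with boundary, and $\nabla V$ points outwards on this boundary. By the Poincar\'e--Hopf theorem, the degree~\eqref{eq:index} equals $\chi(U_E)$. The gradient flow retracts $U$ onto $U_E$, so this number is $\chi(U)\ne0$.

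To prove Corollary~\ref{cor:confining}, we absorb $\bar\f$ into $V$ and take $\mathcal U=\R^{2N}$. By Theorem~\ref{thm:periodic}, $|H|$ is uniformly bounded on all periodic responses for $\lambda\in[0,1]$. Each response has a time at which $|\dq|\le u$. At that time $|V|$, and hence $|\q|$, is uniformly bounded. The orbit has diameter at most $uT/2$, so $\q$ is bounded at all times, and then so is $\dq$. This argument also bounds the equilibria. If $V\to+\infty$, a large sublevel set is therefore a deformation retract of $\R^N$, and the degree~\eqref{eq:index} equals $1$. If $V\to-\infty$, the same reasoning applied to $-V$ gives the degree $(-1)^N$.

\subsection{Continuation of the backbone curves}\label{app:backbone}

We prove Theorem~\ref{thm:backbone}. Let $\theta=2u_*^2$, pick $E\in(0,h)\setminus\Sigma_\theta$, and define $\mathcal U$ and $U_E$ by~\eqref{eq:UE}. We write $\lesssim$ for inequalities whose constants may depend on the system and on $u_*$, but not on $\delta\le1$, $u\le u_*$ or $\Omega$. Let $\bn(\q)=\nabla V(\q)-\bK\q$. On the compact set $U_E$, the gradient $\nabla V$ is Lipschitz, and (B1) and (B2) give
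\[
|\q|\lesssim|\nabla V|,\qquad |\q|^2\lesssim V\lesssim|\q|^2,\qquad|\bn|\lesssim|\q|^2 .
\]

\medskip\noindent\textit{Step 1: Bounds on the frequency.}
Consider a periodic response in $\mathcal U$ with $u>0$. Let $\|\cdot\|$ denote the root mean square and $\hat\q_l=\av{\q e^{-il\Omega t}}$ the Fourier coefficients. Multiplying~\eqref{eq:harm} by $\dq$ and averaging gives
\begin{equation}
0<\|\dq\|^2\le\av{\dq\cdot\bC\dq}=u\Omega\av{\f\cdot\q\sin\Omega t}\le u\Omega\,|\f\cdot\hat\q_1|,
\label{eq:power}
\end{equation}
where the last inequality is an equality in quadrature. Multiplying by $\nabla V$ instead gives
\[
\|\nabla V\|^2=\av{\dq\cdot\nabla^2V\dq}+\av{\nabla V\cdot(\eps\f\cos\Omega t-\delta\bC\dq)},
\]
and therefore
\begin{equation}
\|\q\|^2\lesssim\|\dq\|^2+\eps^2 .
\label{eq:qbound}
\end{equation}
With $\bZ_l=\bK-l^2\Omega^2\mathbf I+il\delta\Omega\bC$, the Fourier coefficients satisfy
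\begin{equation}
\bZ_{\pm1}\hat\q_{\pm1}=\tfrac12\eps\f-\hat\bn_{\pm1},\qquad\bZ_l\hat\q_l=-\hat\bn_l\quad(l\ne\pm1).
\label{eq:fourier}
\end{equation}

By~\eqref{eq:power} and~\eqref{eq:qbound}, we have $|\hat\bn_1|\lesssim\Omega|\hat\q_1|+\eps^2$. For small $\Omega$, this yields $\hat\q_1=\frac12\eps\,(\bK^{-1}\f+\mathcal O(\Omega+\eps))$. Since $\f\cdot\bK^{-1}\f>0$, quadrature is impossible when $\Omega$ and $\delta$ are small.

For large $\Omega$, we use $\av{\nabla V}=0$ and the Wirtinger inequality. They give $\|\nabla V\|\lesssim\|\q-\av\q\|\le\|\ddot\q\|/\Omega^2$ and $\|\dq\|\le\|\ddot\q\|/\Omega$. Equation~\eqref{eq:harm} then implies $\|\ddot\q-\eps\f\cos\Omega t\|\lesssim\eps/\Omega$. Hence $-\Omega^2\av{\f\cdot\q\cos\Omega t}=\eps/2+\mathcal O(\eps/\Omega)$, and quadrature is again impossible.

For small $\delta$, all responses in quadrature in $\mathcal U$ with $u>0$ thus have frequencies in a fixed interval $[\Omega_0,\Omega_1]\subset(0,\infty)$. We enlarge this interval to contain all $\omega_j$ in its interior, and we reduce $\delta$ so that $2\pi\mu\delta\le\Omega_0$. Then~\eqref{eq:theta} holds. The energies of these responses therefore lie in $\Sigma_\theta$, and so $H\le E'$ for a fixed $E'<E$. Moreover, $\|\dq\|\le u$, together with~\eqref{eq:osc} and~\eqref{eq:qbound}, gives $H\lesssim u^2$. Consequently,
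\begin{equation}
\max_t|\x(t)|\lesssim u .
\label{eq:xbound}
\end{equation}

\medskip\noindent\textit{Step 2: The linear limit.}
We fix a small $\delta$ and substitute $\x=\eps\y$. The equation for $\y$ extends in a $C^1$ fashion to $\eps=0$, where it is the linearized system with the force $\f\cos\Omega t$. Let $\y(t)$ be its solution starting from $\y_0$, with position part $\mathbf p(t)$. We define
\[
\mathbf G(\y_0,\Omega,u)=\Big(\y_0-\y(2\pi/\Omega),\ \ 2\av{\f\cdot\mathbf p\cos\Omega t}\Big)
\]
on the relatively open subset of $\R^{2N}\times(0,\infty)\times[0,u_*]$ on which $\eps\y(t)$ stays in $\mathcal U$ for one period.

For $u=0$ there is exactly one periodic solution for each $\Omega$, and on it the last component of $\mathbf G$ equals
\[
\alpha_\delta(\Omega)=\mathrm{Re}\,(\f\cdot\bZ_1^{-1}\f).
\]
The product $|\det\bZ_1|^2\alpha_\delta$ is an even polynomial in $\Omega$ of degree at most $4N-2$. It therefore has at most $2N-1$ positive zeros, counted with multiplicity. Away from the $\omega_j$, we have $\alpha_\delta\to\alpha_0$ as $\delta\to0$. Hence $\alpha_\delta$ changes from positive to negative near each $\omega_j$, and from negative to positive near each $\nu_j$. This accounts for all the zeros and shows that they are simple. We denote the zero near $\omega_j$ by $\omega_j(\delta)$.

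At a zero with $u=0$, the Jacobian determinant of $\mathbf G$ in $(\y_0,\Omega)$ is $\det(\mathbf I-\Phi)\,\alpha_\delta'(\Omega)$, where $\Phi$ is the monodromy matrix of the damped linear system. The eigenvalues of $\Phi$ lie inside the unit circle, so the first factor is positive. Each of the $N$ resonance zeros thus has index $-1$.

The full zero set $\mathcal Z$ of $\mathbf G$ is a compact subset of its domain. Indeed, on $\mathcal Z$ we have $\Omega\in[\Omega_0,\Omega_1]$, $H\le E'$ and, by~\eqref{eq:xbound}, $|\y_0|\lesssim1/\delta$ for $u>0$.

\medskip\noindent\textit{Step 3: The antiresonances.}
By (B3), the matrix $\mathbf I-\Phi$ is invertible at $\delta=0$, $\Omega=\nu_j$. For $(\delta,\eps,\Omega)$ near $(0,0,\nu_j)$, the implicit function theorem gives exactly one periodic response in a fixed neighborhood of the origin. This response is $C^2$ in the parameters and vanishes for $\eps=0$. The last component of $\mathbf G$, evaluated on it, is therefore $C^1$ in $(\delta,\eps,\Omega)$. It equals $\alpha_0(\Omega)$ for $\delta=\eps=0$. Since $\alpha_0'(\nu_j)>0$, it has a unique zero $\Omega(\delta,\eps)$ near $\nu_j$.

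Because $\eps\le\delta u_*$, this applies to all $u\in[0,u_*]$ when $\delta$ is small. Hence there is an open neighborhood $\mathcal V_j$ of $(0,\nu_j)$, independent of $\delta$, such that the points of $\mathcal Z$ with $(\eps\y_0,\Omega)\in\mathcal V_j$ form one arc parameterized by $u\in[0,u_*]$. This arc is open and closed in $\mathcal Z$, and it contains no resonance zero.

\medskip\noindent\textit{Step 4: Global extent.}
We count indices as in the global bifurcation theorem of Rabinowitz~\cite{Ra}. Let $\mathcal Z_j$ be the component of $\mathcal Z$ containing the resonance zero at $\omega_j(\delta)$. It is disjoint from the arcs of Step 3, so its points with $u=0$ are all resonance zeros.

Suppose that $\mathcal Z_j$ does not reach $u=u_*$. A component of a compact metric space is the intersection of the open and closed sets containing it. Hence some open and closed subset of $\mathcal Z$ contains $\mathcal Z_j$, misses $u=u_*$, and has no further points with $u=0$. We apply the homotopy invariance of the degree to an isolating neighborhood of this subset. The degree is zero at $u=u_*$ and at most $-1$ at $u=0$, which is a contradiction.

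Let $\mathcal B_j(\delta)$ be the image of $\mathcal Z_j$ under $(\y_0,\Omega,u)\mapsto(\eps\y_0,\Omega,u)$. This set satisfies (i). Its energies form an interval in $\Sigma_\theta$ that contains zero, so $H\le\Gamma\theta$. Together with Step 1, this proves (ii).

\medskip\noindent\textit{Step 5: The conservative limit.}
The sets $\mathcal B_j(\delta)$ lie in a fixed compact set, so they have Hausdorff limits along subsequences. Any limit is compact and connected, contains $(0,\omega_j,0)$ and covers $[0,u_*]$. By continuous dependence, it consists of periodic solutions of the conservative system.

Assume now that the frequency ratios are irrational. By (B1), a constant solution in the limit is a point $(0,\Omega_\infty,u_\infty)$. It is approached by responses in $\mathcal B_j(\delta)$ with $\q\to0$ uniformly. If $u=0$ along a subsequence, then the point has the form $(0,\omega_m,0)$ by Step 4. We therefore assume $u>0$ and distinguish two cases.

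Suppose first that $\Omega_\infty$ is not a natural frequency. At most one integer $k\ge1$ makes $k\Omega_\infty$ a natural frequency, and this integer is at least $2$. If there is none, we set $k=2$. Let $\tau=2\pi/(k\Omega)$ and $\w(t)=\q(t+\tau)-\q(t)$. The Fourier coefficients of $\w$ vanish at all multiples of $k$. For all other $l$, the matrices $\bZ_l^{-1}$ are bounded uniformly in $l$ for small $\delta$ along the sequence. Since $\q\to0$, we also have $\|\bn(\q(\cdot+\tau))-\bn(\q)\|=o(\|\w\|)$. Equation~\eqref{eq:fourier} thus gives $\|\w\|=\mathcal O(\eps)$ and
\[
(e^{2\pi i/k}-1)\big(\bZ_1\hat\q_1-\tfrac12\eps\f\big)=o(\eps).
\]
Quadrature now forces $\alpha_0(\Omega_\infty)=0$. The responses then lie on one of the arcs of Step 3, which is impossible.

Hence $\Omega_\infty=\omega_m$ for some $m$. Let $\rho=\|\q\|>0$, so that $\|\bn\|=o(\rho)$. The matrices $\bZ_l^{-1}$ with $l\ne\pm1$ are uniformly bounded, so~\eqref{eq:fourier} gives
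\[
|\hat\q_1|=\rho/\sqrt2+o(\rho),\qquad(\bK-\omega_m^2\mathbf I)\,\hat\q_1=\tfrac12\eps\f+o(\rho).
\]
Since $f_m\ne0$, the $m$-th modal component of the last equation shows that $\eps=o(\rho)$. The other components then show that $\hat\q_1$ is aligned with the $m$-th mode up to $o(\rho)$. Thus $\rho\lesssim|\f\cdot\hat\q_1|$. Multiplying~\eqref{eq:harm} by $\q$ and averaging gives $\|\dq\|\lesssim\rho$. By~\eqref{eq:power} and quadrature,
\[
u\rho\lesssim u\Omega\,|\f\cdot\hat\q_1|=\av{\dq\cdot\bC\dq}\lesssim\rho^2 .
\]
Since $\rho\to0$, we conclude that $u_\infty=0$, which proves (iii).

\end{document}
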